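\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact quantum state transfer along a uniform spin chain in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterative quantum state transfer, demonstrated on three nuclear spins by
Zhang et al., collects a qubit at the end of a permanently coupled chain.
In general its fidelity only tends to unity as the iteration continues. We
show that controlling both end couplings removes the error completely, in
a time linear in the length. For a uniform XY chain of $N$ spins with
coupling $J$, we give explicit end couplings, never stronger than $J$,
that achieve unit fidelity within the time $(3N/2+15)/J$. For large $N$
the time $3(N+2)/4J$ suffices, which is below the speed limit for
end-to-end transfer in any static engineered chain. We also prove that
excitation-conserving end controls of arbitrary strength need a time of at
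least $[c_0-o(1)]N/J$, with an explicit constant $c_0\approx0.61$. Exact
transfer is therefore strictly slower than transfer with vanishing error,
for which the constant is $1/2$. The constant $c_0$ is sharp for moving
any fixed fraction of an excitation, short of all of it, without leaving
amplitude in the chain.
\end{abstract}
\maketitle

\section{Introduction}

A chain of permanently coupled spins can carry a qubit between two
registers \cite{Bose03}, but dispersion normally leaves part of the
amplitude behind. Burgarth, Giovannetti and Bose proposed to collect this
amplitude by repeated gates at the receiving end \cite{BGB}. Zhang,
Rajendran, Peng and Suter implemented this iterative quantum state
transfer (IQST) for a chain of two spins and a target spin \cite{ZRPS}.
Their fidelity after $k$ steps is $F_k=(1-C_{12}^{2k})^{1/2}$, where
$C_{12}$ is the amplitude that stays on the first spin during one step.
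Unless $C_{12}=0$, an error remains at every finite $k$.

For a uniform chain of $N$ spins with coupling $J$, fast
\emph{approximate} transfer is well understood. Wave packets cross the
chain in a time $[1/2+o(1)]N/J$ with vanishing error \cite{OL}, and
Haselgrove showed how to emit and absorb them with two time-dependent end
couplings \cite{Hasel}. This setting has since been studied by numerical
optimal control \cite{Acosta} and by computed certificates \cite{Naceur}.
Static fields near the ends give error $\epsilon$ in a time
$O(N/\epsilon J)$ \cite{Lippner}.

Less is known about \emph{exact} transfer. It is possible if all couplings
are engineered \cite{Christandl}. End-to-end transfer in a static chain of
$n$ qubits with couplings at most $J$ then takes a time of at least
$(\pi/4J)\sqrt{n^2-1}$ \cite{Yung}. A heralded protocol lowers the
expected time by a relative amount $O(n^{-2})$ \cite{XKT}. The closest
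work to ours is that of Kay \cite{Kay}. He extends a uniform chain to
about three times its length, designs the extensions for perfect encoded
transfer, and simulates them by Haselgrove's method. For $N=40$ he finds
numerically a solution with transfer time $94.5/J$, about $2.36N/J$. A
sequel gives guarantees for the existence of extensions \cite{Kay2}. We
know of no earlier proof that linear time suffices for all $N$, and of no
asymptotic lower bound beyond the group delay $N/2J$.

Here we prove that the shortest time $T_N$ for exact transfer by end
control obeys
\begin{equation}\label{main}
 0.607\,N\le JT_N\le \tfrac34(N+2)
\end{equation}
for all large $N$, and that $JT_N\le 3N/2+15$ for every $N\ge2$. The last
bound is $75$ at $N=40$. All results are analytical.

\section{Exact transfer algorithm}

\subsection{System}

The sender holds a qubit $A$ and the receiver a qubit $B$. With
$V_{jk}=(\sigma_x^j\sigma_x^k+\sigma_y^j\sigma_y^k)/2$, the Hamiltonian is
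\begin{equation}\label{Ham}
 H(t)=g_A(t)V_{A1}+J\sum_{j=1}^{N-1}V_{j,j+1}+g_B(t)V_{NB}.
\end{equation}
The chain is always active. Our $J$ is the $\pi J_{12}$ of
Ref.~\cite{ZRPS}, and we set $J=1$. The transfer runs from $t=-h$ to
$t=h$, so that it lasts $T=2h$. Initially $A$ is in
$\alpha|0\rangle+\beta|1\rangle$ and all other spins are in $|0\rangle$.

The state without excitations is stationary. We write the state with one
excitation as
$a|A\rangle+\sum_j(-i)^j\phi_j|j\rangle+(-i)^{N+1}b|B\rangle$, and put
$\phi_0=g_Aa$ and $\phi_{N+1}=g_Bb$. The Schr\"odinger equation is then
real:
\begin{eqnarray}
 &&\dot\phi_j=\phi_{j-1}-\phi_{j+1}\qquad(1\le j\le N),\label{bulk}\\
 &&\dot a=-g_A\phi_1,\qquad \dot b=g_B\phi_N .\label{ends}
\end{eqnarray}
The transfer is \emph{exact} if $a(-h)=1$ leads to $b(h)=1$. Every input
then arrives with unit fidelity, after correction of the known phase
$(-i)^{N+1}$.

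\medskip\noindent\textbf{Result 1.}
\emph{For every $N\ge2$ there are real couplings with $|g_A|,|g_B|\le1$,
continuous on $(-h,h)$, that give exact transfer with $T\le3N/2+15$. For
all sufficiently large $N$ there are such couplings with
$T\le3(N+2)/4$.}

\subsection{Construction of the couplings}

Following Haselgrove \cite{Hasel}, we choose the motion first and read off
the couplings afterwards. Let $\phi_0,\dots,\phi_{N+1}$ be real continuous
functions that solve Eq.~(\ref{bulk}) and vanish at $t=\pm h$. Define
\begin{equation}\label{recon}
 a^2=2\int_t^h\phi_0\phi_1\,dt',\quad
 b^2=2\int_{-h}^t\phi_N\phi_{N+1}\,dt',\quad
 g_A=\frac{\phi_0}{a},\quad g_B=\frac{\phi_{N+1}}{b}.
\end{equation}
If both integrals are positive on $(-h,h)$, then Eq.~(\ref{ends}) holds
and $a^2+b^2+\sum_{j=1}^N\phi_j^2$ is constant. After normalization, the
transfer is exact. The couplings are bounded by $1$ if $a^2\ge\phi_0^2$
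and $b^2\ge\phi_{N+1}^2$. We thus need a solution of finite duration for
which neither end qubit ever has to supply probability that it does not
hold.

Put $m=\lceil(N+1)/2\rceil$ and $m'=N+1-m\in\{m-1,m\}$. We shift the
labels $0,\dots,N+1$ to $-m',\dots,m$. Choose $0\le h_0<h$ and an integer
$p\ge m$, put $w=h-h_0$, and let $\rho$ be the probability density
\begin{equation}\label{rho}
 \rho(x)=\frac{(p+m+1)!}{p!\,m!\,w}\,\xi^p(1-\xi)^m,\qquad
 \xi=\frac{x-h_0}{w}\in[0,1],
\end{equation}
with $\rho=0$ elsewhere. Define
\begin{equation}
 P_k(t)=\int_{x>-t}\rho(x)\frac{(x+t)^k}{k!}\,dx\quad(k\ge0),\qquad
 P_{-k}(t)=\frac{d^{k-1}}{dt^{k-1}}\,\rho(-t)\quad(1\le k\le m).
\end{equation}
These functions are continuous, vanish for $t\le-h$, and obey
$\dot P_k=P_{k-1}$ for $k>-m$. Our solution is
\begin{equation}\label{sol}
 \phi_j(t)=\sum_{k-l=j}P_k(t)P_l(-t),\qquad |j|\le m .
\end{equation}
Terms with $k$ and $l$ both negative are omitted. They vanish in any case,
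since their factors are nonzero only on the disjoint intervals $(-h,-h_0)$
and $(h_0,h)$. The series converges factorially. Termwise differentiation
gives Eq.~(\ref{bulk}) for $|j|<m$, and $\phi_j(t)=0$ for $|t|\ge h$.
Generating a solution from the derivatives of a function of compact
support is an idea from the flatness method of control theory
\cite{flat}.

Because $\phi_{-j}(t)=\phi_j(-t)$, emission mirrors absorption, as in
Ref.~\cite{Cirac}. Equation (\ref{recon}) becomes $b^2=B_m(t)$ and
$a^2=B_{m'}(-t)$, where $B_n(t)=2\int_{-h}^t\phi_{n-1}\phi_n\,dt'$. It
remains to prove
\begin{equation}\label{goal}
 B_n(t)>0,\qquad B_n(t)\ge\phi_n(t)^2\qquad(-h<t<h,\quad n=m-1,\,m).
\end{equation}

\subsection{Quantification of transfer}

\subsubsection{Early and late times}

For $-h<t\le h_0$, all factors $P_l(-t)$ with $l<0$ vanish. Hence
$\phi_j=\sum_{l\ge0}P_{l+j}(t)P_l(-t)>0$ for $j\ge0$. This formula extends
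the solution to all $j>m$, with factorial decay. Summing
$2\phi_j\dot\phi_j$ over $j\ge n$ gives
\begin{equation}\label{early}
 B_n(t)=\sum_{j\ge n}\phi_j(t)^2\qquad(t\le h_0),
\end{equation}
which proves Eq.~(\ref{goal}) at these times.

For $h_0\le t\le h$ we compare $\phi_j$ with a freely moving packet. Let
$S_j(u,v)$ be the coefficient of $z^j$ in $e^{uz+v/z}$, and let
$R(z)=\int\rho(x)e^{xz}dx$. Put
\begin{eqnarray}
 \chi_j(t)&=&\iint\rho(x)\rho(y)S_j(x+t,y-t)\,dx\,dy,\label{chi}\\
 G_t(z)&=&\sum_{j\in\mathbb Z}\chi_j(t)z^j=R(z)R(1/z)e^{t(z-1/z)} .
 \label{gen}
\end{eqnarray}
Then $\chi_j$ solves Eq.~(\ref{bulk}) on the infinite chain, and
$\chi_j(h_0)=\phi_j(h_0)$ for all $j\ge0$.

For $0\le j\le m$ and $k\ge0$, integration by parts gives
$P_{k-j}(-t)=(-1)^j\int_t^h\rho^{(j)}(y)(y-t)^k\,dy/k!$. Since
$S_0(u,v)=\sum_k(uv)^k/(k!)^2$, it follows that
\begin{equation}
 \phi_j(t)=(-1)^j\int dx\,\rho(x)\int_t^h dy\,\rho^{(j)}(y)\,
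 S_0(x+t,y-t).
\end{equation}
If the inner integral is extended to $[h_0,h]$, the right side becomes
$\chi_j$, because $\partial_v^jS_0=S_j$. On the added interval $uv\le0$,
so $S_0$ is the Bessel function $J_0(2\sqrt{-uv})$ and has modulus at most
$1$. Therefore $|\phi_j-\chi_j|\le\int_{h_0}^t|\rho^{(j)}|$.

To bound $\rho^{(m)}$, apply Cauchy's formula on the circle
$|\zeta|=\sqrt\xi$. There $|\zeta-\xi|=\sqrt\xi\,|1-\zeta|$, and the mean
of $|1-\zeta|^{-2}$ is $(1-\xi)^{-1}$. Thus
\[
 \left|\frac{d^m}{d\xi^m}\,\xi^p(1-\xi)^m\right|
 \le m!\,\xi^{(p-m)/2}(1-\xi)^{-1/2}.
\]
Lowering the order of the derivative by one multiplies the bound on
$\int_{h_0}^t|\rho^{(j)}|$ by at most $w$. For $m-2\le j\le m$ we obtain
\begin{equation}\label{eta}
 |\phi_j(t)-\chi_j(t)|\le\eta(t)\equiv
 2\max(1,w^2)\,\frac{(p+m+1)!}{p!\,w^m}
 \left(\frac{t-h_0}{w}\right)^{(p-m)/2}.
\end{equation}

\subsubsection{Chains of arbitrary length}

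Choose $p=m$, $w=m/8$ and $h=3m/2+6$. Then $T\le3N/2+15$ and
$2h_0=11m/4+12$. We use $k!\le e\sqrt k\,(k/e)^k$. With
$k=\lfloor2h_0\rfloor\ge m$, Eq.~(\ref{early}) gives
\[
 \sqrt{B_n(h_0)}\ge\phi_k(h_0)\ge P_k(h_0)\ge\frac{k^k}{k!}
 \ge\frac{e^{2.75m+10}}{\sqrt{2h_0}} .
\]

For $h_0\le t\le h$, the generating function at $z=1/2$ gives
$|S_j(u,v)|\le2^je^{|u|/2+2|v|}$, and so $|\chi_j|\le2^me^{h+2w}$ for
$j\le m$. From $\binom{2m}{m}\le4^m/\sqrt{\pi m}$ we have
$(2m+1)!/m!\le5m(4m/e)^m$, and so $\eta\le10m^3(32/e)^m$. Together,
\[
 |\phi_j(t)|\le Y\equiv(e^6+10m^3)\,e^{2.47m}\qquad(m-2\le j\le m).
\]
Since $B_n(t)\ge B_n(h_0)-2wY^2$, it suffices that
$B_n(h_0)\ge(1+2w)Y^2$. As $2h_0(1+2w)\le(m+4)^2$, this follows from
\[
 (m+4)(e^6+10m^3)e^{-0.28m}\le4e^6+10\cdot764+40\cdot62<e^{10}.
\]
Here we used $(m+4)e^{-0.28m}\le4$ and $m^qe^{-0.28m}\le[q/(0.28e)]^q$
for $q=3,4$. This proves the first part of Result 1.

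\subsubsection{Long chains}

Now choose $p=\lceil5m/4\rceil$, $h_0=0$ and $h=w=3m/4$, so that
$T\le3(N+2)/4$. The receiver must then begin to deviate from free
absorption while its amplitude is still exponentially small. We show that
the deviation is smaller still. In this part $0\le t\le h$, and $C$
denotes absolute constants.

Put $\Lambda(\kappa)=\ln G_t(e^\kappa)$. For $r\ge1$, Eq.~(\ref{gen})
gives $|G_t(re^{i\theta})|\le G_t(r)$. Cauchy's estimate then yields
\begin{equation}\label{cauchy}
 |\chi_j(t)|\le e^{\Lambda(\kappa)-\kappa j}\qquad(\kappa\ge0).
\end{equation}
We measure the amplitude at the receiver by
$E(t)=\min_{r\ge1}G_t(r)r^{-m}$, which is nondecreasing in $t$.

\emph{Step 1: for large $m$ and all $t$,}
\begin{equation}\label{step1}
 \eta(t)\le e^{-m/200}E(t).
\end{equation}
Restrict the integral for $R$ to $[h\xi_1,h\xi_1+1]$, with
$\xi_1\in(0,1)$ fixed. Stirling's formula gives, uniformly in $r\ge0$,
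\[
 \frac{\ln R(r)}m\ge\frac34r\xi_1+\frac54\ln\frac{9\xi_1}5
 +\ln\frac{9(1-\xi_1)}4-o(1).
\]
We take $\xi_1=2/3$ for $R(r)$ and $\xi_1=3/5$ for $R(1/r)$. The four
logarithmic terms add up to more than $-0.069$. Furthermore,
$\frac94\ln\frac94-\frac54\ln\frac54-1-\ln\frac34<0.834$, so
Eq.~(\ref{eta}) gives $m^{-1}\ln\eta\le0.834+\frac18\ln(t/h)+o(1)$.
Hence, uniformly in $t>0$ and $r\ge1$,
\begin{equation}\label{margin}
 \frac1m\ln\frac{G_t(r)r^{-m}}{\eta(t)}\ge f_1(r)+f_2(r)-0.903-o(1),
\end{equation}
where
\[
 f_1(r)=\frac r2+\frac9{20r}-\ln r,\qquad
 f_2(r)=\min_{0<\xi\le1}
 \left[\frac{3\xi}4\Big(r-\frac1r\Big)-\frac{\ln\xi}8\right].
\]

The function $f_2$ is concave and increasing, with $f_2(1)=0$. For
$r-1/r\ge1/6$ it equals $\{1+\ln[6(r-1/r)]\}/8$, so $f_2(3/2)>0.326$ and
$f_2(5/2)>0.441$. The function $f_1$ is convex. Its tangents at $6/5$ and
$2$ give
\[
 f_1(r)\ge1.567-0.646\,r,\qquad f_1(r)\ge0.756-0.1125\,r .
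\]
Use the first line on $[1,3/2]$ and the second on $[3/2,5/2]$. A line plus
$f_2$ is concave, so only the endpoints need checking. The values there
are at least $0.921$, $0.924$, $0.913$ and $0.915$. Beyond $5/2$ both
functions increase. Thus $f_1+f_2\ge0.913$ for all $r\ge1$, and
Eq.~(\ref{margin}) implies Eq.~(\ref{step1}).

\emph{Step 2: for fixed $\delta\in(0,1/3)$, large $m$ and all $t$, some
$j>m$ satisfies}
\begin{equation}\label{step2}
 \chi_j(t)\ge e^{-C\delta m}E(t)/(Cm).
\end{equation}
We use the exponential tilting familiar from large deviation theory. With
$\ell=\ln R$,
\[
 \Lambda''(\kappa)=2t\sinh\kappa+\sum_\pm
 \left[e^{\pm\kappa}\ell'(e^{\pm\kappa})
 +e^{\pm2\kappa}\ell''(e^{\pm\kappa})\right].
\]
Here $\ell'(r)$ and $\ell''(r)$ are the mean and variance of the density
proportional to $\rho(x)e^{rx}$. For $r\ge0$ the mean lies in $[h/2,h]$,
since $p\ge m$. The Brascamp--Lieb inequality \cite{BL} bounds the
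variance of a density $e^{-W}$ with $W''\ge c>0$ by $1/c$, which gives
$\ell''\le h^2/m$. Hence $\Lambda''\ge h$ for $\kappa\ge0$, and
$\Lambda''\le Cm$ on $[0,2]$. Also $\Lambda'(0)=2t\ge0$. The minimizer
$r=e^{\kappa_0}$ in the definition of $E$ therefore obeys
\[
 0\le\kappa_0\le4/3,\qquad\Lambda'(\kappa_0)\ge m,\qquad
 \kappa_0\Lambda'(\kappa_0)=\kappa_0m .
\]

Put $\kappa_1=\kappa_0+\delta$, $\kappa_2=\kappa_0+2\delta$ and
$j_*=\Lambda'(\kappa_2)\le Cm$. In the identity
$\sum_j\chi_je^{\kappa_1j}=e^{\Lambda(\kappa_1)}$, apply
Eq.~(\ref{cauchy}) with $\kappa_0$ to the terms $j\le m$, and with
$\kappa_2$ to the terms $j\ge j_*$. By $\Lambda''\ge h$, each of the two
geometric sums is at most
$e^{\Lambda(\kappa_1)-h\delta^2/2}/(1-e^{-\delta})$. For large $m$ the
terms $m<j<j_*$ thus supply at least half of the total, and one of them
has $\chi_j\ge e^{\Lambda(\kappa_1)-\kappa_1j_*}/(2j_*)$. Since
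$\Lambda(\kappa_1)\ge\Lambda(\kappa_0)$ and
$\kappa_1j_*\le\kappa_0m+C\delta m$, Eq.~(\ref{step2}) follows.

\emph{Step 3: conclusion.} From Eq.~(\ref{early}) at $t=0$ and the
equation of motion for $\chi$,
\[
 B_n(t)-\phi_n^2=\sum_{j>n}\chi_j^2+(\chi_n^2-\phi_n^2)
 +2\int_0^t(\phi_{n-1}\phi_n-\chi_{n-1}\chi_n)\,dt' .
\]
For $t'\le t$ and $m-2\le j\le m$, Eq.~(\ref{cauchy}) gives
$|\chi_j(t')|\le e^{8/3}E(t)$. By Step 1, the last two terms are then at
most $Cme^{-m/200}E(t)^2$ in modulus. By Step 2 with a small fixed
$\delta$, the first term is strictly larger for large $m$. This
establishes Eq.~(\ref{goal}) and completes the proof of Result 1.

\subsection{Generalization to mixed states}

The same couplings work when the chain is not polarized. The argument is
the standard one for free fermions \cite{KayRev,DiFranco}. Order the spins
as $A,1,\dots,N,B$, and let $U$ be the propagator of one run. The
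Jordan--Wigner transformation makes $H(t)$ quadratic, so exact transfer
means $U^\dagger c_B^\dagger U=i^{N+1}c_A^\dagger$ on the full Hilbert
space. The total parity is conserved. With $\sigma_+=|1\rangle\langle0|$,
it follows that
\begin{equation}\label{mixed}
 U^\dagger\sigma_+^BU=i^{N+1}\sigma_+^A\,\Pi,\qquad
 U^\dagger\sigma_z^BU=\sigma_z^A,\qquad
 \Pi=\sigma_z^1\cdots\sigma_z^N\sigma_z^B .
\end{equation}
This is the parity-dependent sign observed in Ref.~\cite{ZRPS}, now for
any length and with unit amplitude. The transfer is exact for every state
of the other spins with a known value of $\Pi$.

If the parity is unknown, one preliminary run with input
$(|0\rangle+|1\rangle)/\sqrt2$ suffices. By Eq.~(\ref{mixed}), a
transverse measurement of $B$ then measures $\Pi$. The outcome is also the
value of $\sigma_z^A\sigma_z^1\cdots\sigma_z^N$ after that run. The sender
measures $\sigma_z^A$, and the receiver resets $B$ to $|0\rangle$. The
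parity for the next run is the product of the two outcomes. Each party
applies $\sigma_z$ to the message qubit if its own outcome was $-1$. The
message then arrives exactly, in total time $2T$, for an arbitrary initial
state of the chain and without classical communication.

\section{Implementation by end gates}

The IQST alternates free evolution with fast end gates. Exact transfer is
also possible in this form, in the same time $T$ and with finitely many
gates $e^{-i\theta V_{A1}}$ and $e^{-i\theta' V_{NB}}$.

Let $\Phi=(a,\phi_1,\dots,\phi_N,b)$ be the normalized solution above, in
the original labels. We first show that variations of $g_A$ move $\Phi(h)$
in every direction tangent to the unit sphere. Let $\lambda(t)$ solve the
same equations (\ref{bulk}) and (\ref{ends}), with
$\lambda(h)\perp\Phi(h)$. To first order,
\[
 \lambda(h)\cdot\delta\Phi(h)=\int_{-h}^h\delta g_A\,
 (\lambda_1a-\lambda_A\phi_1)\,dt .
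\]
If this vanishes for all continuous $\delta g_A$, then
$\lambda_1a=\lambda_A\phi_1$. By Eq.~(\ref{ends}), $\lambda_A/a$ is a
constant $\nu$, so $\lambda-\nu\Phi$ vanishes on $A$ and on spin $1$.
Equation (\ref{bulk}) makes it vanish on spins $2,\dots,N$ in turn. It
also vanishes on $B$, because $g_B>0$ at early times. Hence
$\lambda=\nu\Phi$, and orthogonality forces $\lambda=0$.

We can therefore choose $N+1$ variations whose coefficients, in a small
closed ball, map homeomorphically onto a neighborhood of the target on the
sphere. Divide $[-h,h]$ into $k$ equal steps. In each step, replace the
couplings by two gates whose angles are the integrals of $g_A$ and $g_B$
over that step. The final state stays on the real unit sphere and changes
by $O(T^2/k)$, uniformly on the ball. By Brouwer's fixed point theorem,
the target remains in the image for all sufficiently large $k$. For these
$k$, suitable angles give $F_k=1$.

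\section{Speed limit}

We now allow each party any excitation-conserving Hamiltonians or gates,
of any strength, on its end spin and a register of any size. Consider an
evolution with one excitation. We call it \emph{clean} if spins
$2,\dots,N-1$ are exactly unexcited at the start and at the finish. Let
$Q$ be the net probability that it moves from the sender's side to the
receiver's side. Exact transfer through an initially polarized chain is
clean and has $Q=1$.

Let $\langle\cdot\rangle$ denote the average over $\lambda=2\cos\theta$,
with $\theta$ uniform on $[0,\pi]$. Define
\begin{equation}\label{c0}
 M(\Omega)=\left\langle\ln\big(\Omega+\sqrt{\Omega^2-\lambda^2}\big)
 \right\rangle,\qquad c_0=\max_{\Omega\ge2}\frac{M(\Omega)}{\Omega}.
\end{equation}

\medskip\noindent\textbf{Result 2.}
\emph{Fix $\epsilon>0$, and let $N$ be sufficiently large.}

\emph{(a) Every clean evolution with $T\le(c_0-\epsilon)N$ has
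$Q\le e^{-cN}$, where $c>0$ depends only on $\epsilon$.}

\emph{(b) For each fixed $\delta\in(0,1/2)$, the Hamiltonian (\ref{Ham})
with $|g_A|,|g_B|\le1$ can take $(a,b)=(\sqrt{1-\delta},\sqrt\delta)$
exactly to $(\sqrt\delta,\sqrt{1-\delta})$ in a time
$T\le(c_0+\epsilon)N$. This evolution is clean and has $Q=1-2\delta$. The
required size of $N$ may depend on $\delta$.}

\subsection{The constant}

Expanding the logarithm and using
$\langle\lambda^{2n}\rangle=\binom{2n}{n}$ gives
\[
 M(\Omega)=\ln2\Omega-\sum_{n\ge1}\frac1{2n}\binom{2n}{n}^2
 (2\Omega)^{-2n}.
\]
Successive terms have ratio less than $4/\Omega^2$. Six terms and a
geometric bound on the rest give $1.3965<M(2.3)<1.400$ and
$0.59<M'(2.3)<0.605$. The function $M$ is concave, because
$M'=\langle(\Omega^2-\lambda^2)^{-1/2}\rangle$. Its value and tangent at
$2.3$ therefore give
\[
 0.607<c_0<0.612 .
\]

Since $M'$ diverges at $\Omega=2$ and $M/\Omega\to0$ at infinity, the
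maximum in Eq.~(\ref{c0}) is attained at some $\Omega>2$, which we fix.
Cut the complex plane along the real half-lines $|\omega|\ge\Omega$, and
put
\[
 s=s_\omega=\sqrt{\Omega^2-\omega^2}\quad({\rm Re}\,s>0),\qquad
 L(s)=\langle\ln(s+s_\lambda)\rangle .
\]
At the maximum we have $c_0=M'(\Omega)=\langle1/s_\lambda\rangle$. For
real $|\omega|\ge2$, let
\[
 \gamma(\omega)={\rm arccosh}\,(|\omega|/2)
 =\tfrac12\langle\ln(\omega^2-\lambda^2)\rangle .
\]

We need three facts. First,
$|{\rm Im}\,\omega|\le{\rm Re}\,s\le|{\rm Im}\,\omega|+\Omega$. Second, on
the cuts $s$ is imaginary and $|s+s_\lambda|^2=\omega^2-\lambda^2$, so
${\rm Re}\,L=\gamma$ there. Third, $L$ is concave on $[0,\Omega]$, with
$L(0)=\gamma(\Omega)>0$ and $L(\Omega)=c_0\Omega$. Hence
\begin{equation}\label{chord}
 L(s)\ge c_0s\qquad(0\le s\le\Omega).
\end{equation}

\subsection{Lower bound}

Let $\psi_j$ be the complex amplitude on spin $j$, and put
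$\hat\psi_j(\omega)=\int_{-T/2}^{T/2}\psi_je^{i\omega t}dt$. This function
is entire and bounded by $Te^{T|{\rm Im}\,\omega|/2}$. In a clean
evolution there are no boundary terms, so
$\omega\hat\psi_j=\hat\psi_{j-1}+\hat\psi_{j+1}$ for $2\le j\le N-1$. For
real $|\omega|>2$, we solve this recurrence in terms of $\hat\psi_1$ and
$\hat\psi_N$. For the two central spins $j=\lfloor N/2\rfloor$ and
$\lfloor N/2\rfloor+1$, the result is
\begin{equation}\label{evan}
 |\hat\psi_j|\le T\,\frac{\sinh(N-j)\gamma+\sinh(j-1)\gamma}
 {\sinh(N-1)\gamma}\le2Te^{-d\gamma},\qquad d=\frac{N-3}2 .
\end{equation}

The function
\[
 W(\omega)=\ln\frac{|\hat\psi_j|}{2T}-\frac T2\,{\rm Re}\,s
 +d\,{\rm Re}\,L(s)
\]
is subharmonic in the cut plane, nonpositive on the cuts, and at most
$d\ln(|s|+\Omega)$. For any $\epsilon'>0$, the function
$W-\epsilon'\,{\rm Re}\sqrt s$ tends to $-\infty$ at infinity, so it is
nonpositive by the maximum principle. Thus $W\le0$, and
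Eq.~(\ref{chord}) gives
\begin{equation}\label{inband}
 |\hat\psi_j(\omega)|\le2T\exp\!\left[-(c_0d-T/2)
 \sqrt{\Omega^2-\omega^2}\right]\qquad(-\Omega<\omega<\Omega).
\end{equation}

Let $T\le(c_0-\epsilon)N$ and fix $\omega_1\in(2,\Omega)$. Use
Eq.~(\ref{inband}) for $|\omega|\le\omega_1$. For larger $|\omega|$, use
Eq.~(\ref{evan}) and $e^\gamma\ge|\omega|/2$. Then
$\int|\psi_j|^2dt=\int|\hat\psi_j|^2d\omega/2\pi$ is exponentially small
in $N$ for both central spins. The current between them is at most the sum
of their populations, and its time integral is $Q$. This proves
Result 2(a) and the lower bound in Eq.~(\ref{main}).

\subsection{Attainment for partial transfer}

Put $u(\omega)={\rm Re}\,[c_0s-L(s)]$. This function is continuous on the
whole plane, and $u(0)=0$. From $c_0=\langle1/s_\lambda\rangle$,
\begin{equation}\label{deriv}
 \frac{d}{d\omega}[c_0s-L(s)]
 =-\omega\left\langle\frac1{s_\lambda(s+s_\lambda)}\right\rangle .
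\end{equation}
The right side is bounded, so $u$ is Lipschitz. On either side of a cut,
the derivative of $u$ away from the cut is
$|\omega s|\langle s_\lambda^{-1}(s_\lambda^2+|s|^2)^{-1}\rangle\ge0$.
Hence $u$ is subharmonic on the whole plane. On the real axis,
\begin{equation}\label{ubound}
 u\le0\quad(|\omega|\le2),\qquad u\le-\gamma\quad(|\omega|\ge2).
\end{equation}
The first bound is Eq.~(\ref{chord}), and the second is an equality on the
cuts. On $[2,\Omega]$ it holds because $u+\gamma$ increases, as one sees
by comparing $\gamma'=\omega\langle(s_\lambda^2-s^2)^{-1}\rangle$ with
Eq.~(\ref{deriv}). Both functions are even.

We use H\"ormander's extension theorem \cite{Horm} for extension from a
point. Combined with the mean value inequality, it states the following.
If $v$ is subharmonic and Lipschitz on $\mathbb C$ and $v(0)=0$, then
there is an entire $f$ with $f(0)=1$ and $|f(z)|\le C(1+|z|)^3e^{v(z)}$.
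The constant $C$ depends only on the Lipschitz constant.

Apply this to $v(z)=mu(z/m)$, with $m$ and the shifted labels of Sec.~II.
Put
$K(\omega)=\frac12[f(m\omega)+\overline{f(-m\bar\omega)}]
(\sin\omega/\omega)^5$. Then $K(0)=1$ and
\[
 |K(\omega)|\le Cm^3(1+|\omega|)^{-2}e^{mu(\omega)+5|{\rm Im}\,\omega|}.
\]
From here on, constants may depend on $\epsilon$. With
$q=\sqrt{4-\omega^2}$ and $z_\pm=(i\omega\pm q)/2$, define
\begin{equation}\label{sol2}
 \phi_j(t)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}K(\omega)\,
 \frac{e^{\epsilon mq}z_+^j-e^{-\epsilon mq}z_-^j}{q},\qquad|j|\le m .
\end{equation}
The fraction is even in $q$, and $z_+z_-=-1$, so it is entire in $\omega$.
On the real axis, $|z_\pm|=1$ for $|\omega|\le2$, and the two moduli are
$e^{\gamma}$ and $e^{-\gamma}$ otherwise. By Eq.~(\ref{ubound}) the
integral converges absolutely. The $\phi_j$ are real and continuous, and
they solve Eq.~(\ref{bulk}) because $z_\pm-1/z_\pm=i\omega$. By the
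Paley--Wiener theorem they vanish for $|t|\ge h=(c_0+\epsilon)m+5$.

The $z_+$ term on $|\omega|\le1$ is a free packet on the infinite chain,
\[
 \chi_j(t)=\int_{-\pi/6}^{\pi/6}\frac{dk}{2\pi}\,K(2\sin k)\,
 e^{2\epsilon m\cos k}\,e^{i(jk-2t\sin k)} .
\]
Its squared norm $Z=\sum_j\chi_j^2$ is constant. Bernstein's inequality
gives $|K'|\le Cm^4$ on the real axis, so $K(0)=1$ implies
$Z\ge e^{4\epsilon m}/(Cm^4)$. The rest of the integral (\ref{sol2}) is at
most $Cm^3e^{\sqrt3\epsilon m}$, which is exponentially small relative to
$\sqrt Z$. Moreover, $\chi_j=o(\sqrt Z)$ uniformly in $j$ and $t$. Indeed,
for any small fixed $k_0$, the range $|k|\le k_0$ contributes at most
$\sqrt{k_0Z/\pi}$, and the remaining range is exponentially smaller than
$\sqrt Z$.

The total flux $B_n(h)$ is the same through every bond. Parseval's
identity for the bond $(0,1)$ gives
\[
 B_n(h)=\frac1\pi\int|K|^2\,\frac{\sinh2\epsilon mq}{q}\,d\omega
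 =[1+o(1)]Z .
\]
On the other hand, $B_n(t)/Z=D_n(t)-D_n(-h)+o(1)$, where
$D_n=\sum_{j\ge n}\chi_j^2/Z$ lies in $[0,1]$. Taking $t=h$ shows that
$D_n(-h)=o(1)$. Hence $-o(1)\le B_n(t)/Z\le1+o(1)$ at all times.

Finally, rescale $\phi$ so that the total flux is exactly $1-2\delta$, and
put
\[
 a^2=1-\delta-B_{1-m'}(t),\qquad b^2=\delta+B_m(t).
\]
Both exceed $\delta/2$ for large $m$. The couplings $g_A=\phi_{-m'}/a$ and
$g_B=\phi_m/b$ are then $o(1)$, and they generate the required evolution
in the time $2h=(c_0+\epsilon)N+O(1)$. Replacing $\epsilon$ by
$\epsilon/2$ proves Result 2(b).

\section{Discussion and Conclusion}

Compared with the IQST, the scheme needs a controlled coupling at the
sender as well as at the receiver, and it assumes a uniform chain. In
return, the error is zero after a time linear in $N$. The continuous
version needs neither strong end couplings nor refocusing of the chain.
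Since $3/4<\pi/4$, a long uniform chain with two controlled bonds is
faster than end-to-end perfect transfer in every static chain with the
same length and the same maximal coupling.

Result 2 shows the cost of exactness. A signal of finite duration contains
frequencies outside the band, and these decay inside the chain. If the
duration is below $c_0N$ by a fixed fraction, analyticity carries that
decay into the band. The group velocity alone therefore does not determine
the speed limit for exact transfer.

Several points remain open. We have not closed the gap between $c_0$ and
$3/4$ for the transfer of an unknown qubit. Result 2(b) does not close it,
because there the receiver starts with a small share of the excitation. It
does show that a better lower bound must use the fact that the receiver
starts empty or that the sender finishes empty. The lower bound does not
cover controls that change the number of excitations. We have also not
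estimated the length at which the constant $3/4$ takes effect, the number
of gates in Sec.~III, or the influence of noise.

In conclusion, two bounded end couplings turn a uniform, permanently
coupled XY chain into an exact quantum channel. For long chains, the
optimal transfer time lies between $0.607N/J$ and $3(N+2)/4J$.

\begin{thebibliography}{99}
\bibitem{Bose03} S. Bose, Phys. Rev. Lett. {\bf 91}, 207901 (2003).
\bibitem{BGB} D. Burgarth, V. Giovannetti, and S. Bose, Phys. Rev. A
 {\bf 75}, 062327 (2007).
\bibitem{ZRPS} J. Zhang, N. Rajendran, X. Peng, and D. Suter,
 {\it Iterative quantum state transfer along a chain of nuclear spin
 qubits}, arXiv:0706.0352.
\bibitem{OL} T. J. Osborne and N. Linden, Phys. Rev. A {\bf 69}, 052315
 (2004).
\bibitem{Hasel} H. L. Haselgrove, Phys. Rev. A {\bf 72}, 062326 (2005).
\bibitem{Acosta} D. S. Acosta Coden, S. S. G\'omez, A. Ferr\'on, and
 O. Osenda, arXiv:2005.07819.
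\bibitem{Naceur} Y. Naceur and L. Balada Gaggioli, arXiv:2606.24645.
\bibitem{Lippner} G. Lippner and Y. Shi, arXiv:2601.20237.
\bibitem{Christandl} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl,
 Phys. Rev. Lett. {\bf 92}, 187902 (2004).
\bibitem{Yung} M.-H. Yung, Phys. Rev. A {\bf 74}, 030303(R) (2006);
 A. Kay, arXiv:1609.01854.
\bibitem{XKT} W. Xie, A. Kay, and C. Tamon, arXiv:2209.08160.
\bibitem{Kay} A. Kay, Phys. Rev. A {\bf 109}, 042408 (2024).
\bibitem{Kay2} A. Kay, arXiv:2207.12189.
\bibitem{flat} P. Martin, L. Rosier, and P. Rouchon, arXiv:1705.01052.
\bibitem{Cirac} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi,
 Phys. Rev. Lett. {\bf 78}, 3221 (1997).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366
 (1976).
\bibitem{KayRev} A. Kay, Int. J. Quantum Inf. {\bf 8}, 641 (2010).
\bibitem{DiFranco} C. Di Franco, M. Paternostro, and M. S. Kim, Phys. Rev.
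 Lett. {\bf 101}, 230502 (2008).
\bibitem{Horm} L. H\"ormander, {\it An Introduction to Complex Analysis in
 Several Variables} (North-Holland, Amsterdam, 1973), Sec.~4.4;
 {\it The Analysis of Linear Partial Differential Operators II}
 (Springer, Berlin, 1983), Sec.~15.1.
\end{thebibliography}
\end{document}
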